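\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\fg{\mathfrak g}\newcommand\fh{\mathfrak h}\newcommand\fm{\mathfrak m}
\newcommand\fb{\mathfrak b}\newcommand\fq{\mathfrak q}\newcommand\fa{\mathfrak a}
\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}\newcommand\PP{\mathbb P}\newcommand\VV{\mathbb V}
\newcommand\cO{\mathcal O}\newcommand\sw{\mathsf w}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\conv}{conv}

\title[Saturation for simply laced affine Lie algebras]
{On the saturation of the tensor semigroup\\ of simply laced affine Lie algebras}
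\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which integrable highest weight modules $L(\mu)$ of an affine Lie
algebra $\fg$ occur in a tensor product $L(\lambda_1)\otimes L(\lambda_2)$.
The asymptotic form of this question is settled: Ressayre proved that the
Brown--Kumar inequalities define the tensor cone, and Kumar and Ressayre proved
that none of them is redundant. For a lattice point of the cone, occurrence was
known in general only after dilation, by a factor which is $216\,000$ in type
$E_8^{(1)}$. We prove that no dilation is needed if $\fg$ is simply laced, one
of the three weights has all its labels greater than the Coxeter number, and
another one is regular. The triple may lie on any face of the cone, or
arbitrarily near to it. For $\widehat{\mathfrak{sl}}_n$ we determine the tensor
semigroup for all weights. The proof also gives the Kapovich--Millson
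saturation conjecture for $E_6$, $E_7$ and $E_8$ under the same hypothesis on
the weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $\dot\fg$ be a complex simple Lie algebra of type $A_l$, $D_l$ or $E_l$,
with Coxeter number $h$, and let $\fg$ be its untwisted affine Lie algebra. We
write $\fh$ for the Cartan subalgebra, $\alpha_0,\dots,\alpha_l$ for the simple
roots, $Q$ for the root lattice, $W$ for the Weyl group and $\delta$ for the
primitive positive imaginary root. The height of $\delta$ is $h$. The invariant
form $(\ |\ )$, for which real roots have square length $2$, identifies $\fh$
with $\fh^*$. Let $\Lambda_0,\dots,\Lambda_l$ be the standard fundamental
weights, set $\mathcal P=\ZZ\delta\oplus\bigoplus_j\ZZ\Lambda_j$, and let
$\mathcal P_+\subset\mathcal P$ be the set of dominant weights. The
\emph{labels} of a weight $\lambda$ are the numbers $(\lambda|\alpha_j)$, and
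its \emph{level} is $(\lambda|\delta)$. We call $\lambda$ \emph{regular} if all
its labels are positive, and \emph{deep} if they are all greater than $h$.

For $\lambda\in\mathcal P_+$, let $L(\lambda)$ be the integrable module of
highest weight $\lambda$. The \emph{tensor semigroup} is the set of
$(\lambda_1,\lambda_2,\mu)\in\mathcal P_+^3$ with
$L(\mu)\subset L(\lambda_1)\otimes L(\lambda_2)$. The rational cone
$\Gamma(\fg)$ that it generates is the \emph{tensor cone}. Every element of the
semigroup satisfies $\lambda_1+\lambda_2-\mu\in Q$.

Our purpose is to pass from the cone to the semigroup. We first recall the
description of the cone. Let $G$ be the minimal Kac--Moody group of $\fg$. To a
standard maximal parabolic subgroup $P$ are attached its Levi subgroup $L$, the
set $W^P$ of minimal coset representatives, the Schubert basis
$(\varepsilon_P^w)_{w\in W^P}$ of $H^*(G/P,\ZZ)$, the Belkale--Kumar product
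$\odot_0$ \cite{BK,BrK}, and a fundamental coweight $x_P$. The integer
$n_P=\delta(x_P)$ lies between $1$ and $6$. Call $(P,w_1,w_2,v)$
\emph{admissible} if $\varepsilon_P^v$ has coefficient $1$ in
$\varepsilon_P^{w_1}\odot_0\varepsilon_P^{w_2}$. The following was conjectured
by Brown and Kumar \cite{BrK}.

\begin{thm}[{\cite[Theorem~1]{Res}}]\label{th:cone}
Let $\lambda_1,\lambda_2,\mu$ be dominant rational weights, the first two of
positive level. Then $(\lambda_1,\lambda_2,\mu)\in\Gamma(\fg)$ if and only if
the level of $\mu$ is that of $\lambda_1+\lambda_2$ and, for all admissible
$(P,w_1,w_2,v)$,
\begin{equation}\label{eq:ineq}
\lambda_1(w_1x_P)+\lambda_2(w_2x_P)-\mu(vx_P)\geq0 .
\end{equation}
\end{thm}

Kumar and Ressayre \cite{KR} showed that each inequality \eqref{eq:ineq}
defines a facet, so that the list cannot be shortened. For a finite dimensional
algebra, the passage from the cone to the semigroup is the object of the
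saturation conjecture. We write $V(\lambda)$ for the finite dimensional
irreducible modules.

\begin{conj}[\cite{KM}]\label{conj}
Let $M$ be a simply connected, simply laced semisimple group, and let
$\lambda_1,\lambda_2,\lambda_3$ be dominant weights whose sum is in the root
lattice. If $V(N\lambda_1)\otimes V(N\lambda_2)\otimes V(N\lambda_3)$ has a
nonzero invariant for some $N\geq1$, then it has one for $N=1$.
\end{conj}

This is the theorem of Knutson and Tao in type $A$ \cite{KT}. It was checked
for $D_4$ in \cite{KKM} and for $D_5$, $D_6$ in \cite{Kie}, and a recent
preprint proves it for all $D_l$ \cite{OAI}. We know of no proof for $E_7$ or
$E_8$.

In the affine case the semigroup is not finitely generated, and the literal
analogue of Conjecture~\ref{conj} is false: $L(2\Lambda_0-\delta)$ does not
occur in $L(\Lambda_0)\otimes L(\Lambda_0)$. Brown and Kumar \cite{BrK} treated
the affine algebras of rank two. Ressayre \cite[Theorems~3 and~4]{Res} proved
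that a lattice point of $\Gamma(\fg)$ enters the semigroup after an explicit
dilation. The factor is any $d\geq2$ in type $A_l^{(1)}$, it is $8$ in type
$D_l^{(1)}$ for $l\geq5$, and it is $216$, $1728$ and $216\,000$ in types
$E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. Our main result removes the dilation.

\begin{thm}\label{th:main}
Let $\lambda_1,\lambda_2,\mu\in\mathcal P_+$ be of positive level, with
$\lambda_1+\lambda_2-\mu\in Q$. Assume that one of these three weights is deep
and that another one is regular. Then, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $L(\mu)\subset L(\lambda_1)\otimes L(\lambda_2)$;
\item $(\lambda_1,\lambda_2,\mu)\in\Gamma(\fg)$;
\item the inequalities \eqref{eq:ineq} hold.
\end{enumerate}
\end{thm}

Thus, for $\lambda_1$ deep and $\lambda_2$ regular, we obtain the complete list
of the components of $L(\lambda_1)\otimes L(\lambda_2)$. The hypothesis
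discards only finitely many hyperplanes parallel to the walls of the dominant
chamber. It puts no condition on the distance to the facets \eqref{eq:ineq},
which is where the difficulty lies. In type $A$ no hypothesis is needed, and a
much shorter argument, based on \cite{KT} and \cite{Res}, gives the whole
semigroup.

\begin{thm}\label{th:A}
Let $\fg$ be of type $A_l^{(1)}$. Let $\lambda_1,\lambda_2,\mu\in\mathcal P_+$
be of positive level, with $\lambda_1+\lambda_2-\mu\in Q$. Then,
$L(\mu)\subset L(\lambda_1)\otimes L(\lambda_2)$ if and only if the
inequalities \eqref{eq:ineq} hold and we are not in the following case:
$\mu=\lambda_1+\lambda_2-\delta$ and
$\lambda_1,\lambda_2\in\ZZ\Lambda_j+\ZZ\delta$ for some $j$.
\end{thm}

Theorem~\ref{th:main} rests on a statement about bundles on the projective
line. Let $M$ be a simply connected, simply laced semisimple group with Lie
algebra $\fm$. Its weights are also the coweights of its adjoint group. Fix
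distinct points $z_1,z_2,z_3\in\CC$ and set $t_i=z-z_i$. Given weights
$\lambda_i$ and elements $l_i\in M$, let $\fm_E$ be the vector bundle on
$\PP^1$ whose sections are the $\fm$-valued functions that are regular away
from the $z_i$ and belong to $\Ad(l_it_i^{-\lambda_i})\,\fm[[t_i]]$ at $z_i$.

\begin{thm}\label{th:rigid}
Assume that all the roots of $M$ have height less than $h$. Let
$\lambda_1,\lambda_2,\lambda_3$ be dominant weights of $M$ such that
$V(N\lambda_1)\otimes V(N\lambda_2)\otimes V(N\lambda_3)$ has a nonzero
invariant for some $N\geq1$. Assume that the labels of $\lambda_1$ are greater
than $h$ and that those of $\lambda_2$ are positive. Then,
$H^1(\PP^1,\fm_E)=0$ for general $(l_1,l_2,l_3)\in M^3$.
\end{thm}

Here $\lambda_1+\lambda_2+\lambda_3$ is not required to be in the root lattice.
When it is, we get the following.

\begin{coro}\label{cor:finite}
Conjecture~\ref{conj} holds for a simple $M$, in particular for $E_6$, $E_7$
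and $E_8$, whenever the labels of $\lambda_1$ are greater than the Coxeter
number and $\lambda_2$ is regular.
\end{coro}

We do not prove Conjecture~\ref{conj} for the remaining weights. Nor do we
determine the whole semigroup in types $D_l^{(1)}$ and $E_l^{(1)}$.

To prove Theorem~\ref{th:main}, we move $\mu$ in the direction of $\delta$
until the triple meets a facet. By the Virasoro action, it is enough to treat
the last lattice point reached on the way. If this point is on the facet, the
problem reduces to a Levi subgroup. But the facet is met at a multiple of
$\delta/n_P$, so in general it is not, and the reduction theorems of
\cite{Res,KR} give nothing without dilation. We construct the required
invariant as a residue of a vector-valued $1$-form on $\PP^1$, defined by
vertex operators. Theorem~\ref{th:rigid} shows that this form is nonzero. If
all its residues vanished, the Levi-movability of $(w_1,w_2,v)$ would provide a
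primitive so regular that it would destabilize the triple of flags.

The idea of detecting an invariant by the vanishing of a cohomology group goes
back, in type $A$, to the determinantal invariants of Derksen--Weyman \cite{DW}
and Belkale \cite{Bel}. For Theorem~\ref{th:rigid} we use Frenkel's
construction of opers from the Gaudin model \cite{Fre}. Other borrowed
ingredients are credited where they appear.

\section{Components along a $\delta$-string}

The argument of this section is that of Kac--Wakimoto \cite{KW}, as used in
\cite{BrK,Res}. We include the computation because we need the exact list of
possible exceptions.

\begin{prop}\label{prop:vir}
Let $\lambda_1,\lambda_2\in\mathcal P_+$ be of positive levels $k_1,k_2$, and
let $L(\mu)\subset L(\lambda_1)\otimes L(\lambda_2)$. Then,
$L(\mu-k\delta)\subset L(\lambda_1)\otimes L(\lambda_2)$ for all $k\geq0$,
except possibly if $k=1$, $\mu=\lambda_1+\lambda_2$ and
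$\lambda_1,\lambda_2\in\QQ\Lambda_j+\QQ\delta$ for some $j$.
\end{prop}

\begin{proof}
Let $\rho=\sum\Lambda_j$. The coset construction gives a unitary action of the
Virasoro algebra, of central charge $c>0$, on
$\bigoplus_k\Hom_\fg(L(\mu-k\delta),L(\lambda_1)\otimes L(\lambda_2))$; see
\cite{KW} or \cite[\S4]{BrK}. The operator $L_{-k}$ sends the summand of $\mu$
to that of $\mu-k\delta$, and $L_0$ acts on the summand of $\mu$ by
\[
\sw(\mu)=\frac{(\lambda_1|\lambda_1+2\rho)}{2(k_1+h)}
+\frac{(\lambda_2|\lambda_2+2\rho)}{2(k_2+h)}
-\frac{(\mu|\mu+2\rho)}{2(k_1+k_2+h)}\ \geq0 .
\]
For $u$ in this summand,
$\|L_{-k}u\|^2\geq\bigl(2k\,\sw(\mu)+\frac c{12}(k^3-k)\bigr)\|u\|^2$. An
exception therefore requires $k=1$ and $\sw(\mu)=0$.

Now $\sw(\mu)-\sw(\lambda_1+\lambda_2)$ is a positive multiple of
$(\lambda_1+\lambda_2-\mu\,|\,\lambda_1+\lambda_2+\mu+2\rho)$, which is
positive unless $\mu=\lambda_1+\lambda_2$. Since $\sw(\lambda_1+\lambda_2)\geq0$,
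it remains to see when this number vanishes. Denote by a dot the finite part of
a weight. The points $y_i=\dot\lambda_i/k_i$ lie in the closed fundamental
alcove. With $q(y)=(y\,|\,2\dot\rho/h-y)$, we have
\[
2\,\sw(\lambda_1+\lambda_2)=\frac{k_1k_2}{k_1+k_2+h}
\Bigl(|y_1-y_2|^2+\frac{h\,q(y_1)}{k_1+h}+\frac{h\,q(y_2)}{k_2+h}\Bigr).
\]
Taking $\lambda_1=\lambda_2$ shows that $q\geq0$ on the alcove. As $q$ is
strictly concave, it can vanish there only at vertices. Hence
$\sw(\lambda_1+\lambda_2)=0$ forces $y_1=y_2$ to be a vertex.
\end{proof}

\section{Proof of Theorem~\ref{th:rigid}}\label{sec:rigid}

\subsection{The setting}\label{sub:bundles}

Let $H$ be a connected reductive group with maximal torus $T$, and let $\fm$ be
its derived Lie algebra. Take distinct points $z_1,\dots,z_k\in\CC$,
cocharacters $a_i$ of $T$ and elements $l_i\in H$. Let $E=E(l,a)$ be the
$H$-bundle on $\PP^1$ obtained by modifying the trivial bundle at $z_i$ by
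$l_it_i^{-a_i}$. For an $H$-module $V$, the sections of the associated bundle
$V_E$ are the $V$-valued functions which are regular away from the $z_i$ and
lie, at $z_i$, in the lattice
\begin{equation}\label{eq:lattice}
l_i\cdot\bigoplus_\beta t_i^{-\langle\beta,a_i\rangle}\,V_\beta[[t_i]] .
\end{equation}
The topological type of $E$ is the class of $\sum a_i$ modulo the coroot
lattice. We call $E$ \emph{rigid} if $H^1(\PP^1,\fm_E)=0$. This is an open
condition on $(l_i)$, and it depends only on the induced bundle for the adjoint
group. Replacing $a_i$ by a Weyl conjugate amounts to changing $l_i$.

\emph{In the rest of this section, $W$, $\rho$, the simple roots $\alpha_j$,
the fundamental weights $\varpi_j$ and the dominance order $\leq$ are those of
$M$, and $H$ is the adjoint group of $M$.} We write $\eta^+$ for the dominant
conjugate of a weight $\eta$, and $\varpi_S=\sum_{j\in S}\varpi_j$ for a set
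$S$ of nodes. It is enough to find one rigid bundle $E(l,\lambda)$. We first
produce an invariant for four auxiliary weights. This invariant yields a curve
in the flag variety, and the curve yields a Borel reduction of some
$E(l,\lambda)$ whose degree forces rigidity.

\subsection{Four auxiliary weights}

Let $J(\gamma)=\sum_w(-1)^{\ell(w)}e^{w\gamma}$, and let
$\chi_\kappa=J(\kappa+\rho)/J(\rho)$ be the character of $V(\kappa)$. The first
lemma is a filtered form of Steinberg's theorem \cite{Ste}; compare \cite{GS}.

\begin{lemma}\label{lem:steinberg}
For any weight $\eta$, the monomial $e^\eta$ is a linear combination of
products $e^{w\varpi_S}\chi_\kappa$, where $w\in W$, $\kappa$ is dominant and
$\varpi_S+\kappa\leq\eta^+$.
\end{lemma}

\begin{proof}
We use induction on $|\eta|$, and we may assume $\eta$ dominant. If all its
labels are at most $1$, take $\kappa=0$. Otherwise, choose $j$ with
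$(\eta|\alpha_j)\geq2$ and set $\eta'=\eta-\varpi_j$. Let $\xi\neq\varpi_j$ be
a weight of $V(\varpi_j)$. Then $\varpi_j-\xi$ involves $\alpha_j$ and
$(\eta'|\alpha_j)>0$, so $(\eta'|\xi)<(\eta'|\varpi_j)$. As
$|\xi|\leq|\varpi_j|$, we get $|\eta'+\xi|<|\eta|$. Moreover
$(\eta'+\xi)^+\leq\eta$. So the induction hypothesis applies to $e^{\eta'}$ and
to all the monomials of $e^{\eta'}\chi_{\varpi_j}-e^\eta$. Finally,
$\chi_\kappa\chi_{\varpi_j}$ is a sum of characters of highest weights
$\leq\kappa+\varpi_j$.
\end{proof}

The next proof uses the character form of the Andersen--Haboush identity
\cite[II.3.19]{Jan}. It is a discrete version of the known relation between
multiplicities and Horn volumes \cite{CMZ}.

\begin{prop}\label{prop:aux}
Under the hypotheses of Theorem~\ref{th:rigid}, there exist a set $S$ of nodes,
a dominant weight $\omega$ with $(\omega|\gamma)\leq1$ for all roots $\gamma$,
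and dominant weights $\nu_1,\dots,\nu_4$ such that
$\bigl(\bigotimes_{i=1}^4V(\nu_i)\bigr)^M\neq0$ and
\[
\nu_1+\rho=\lambda_1,\quad \nu_2+\rho=\lambda_2,\quad
\nu_3+\rho\in W\lambda_3+W\varpi_S,\quad \nu_4=\rho-\varpi_S+\omega .
\]
\end{prop}

\begin{proof}
For a virtual character $F$, let $[F]$ be the multiplicity of the trivial
character in $F$. Let $\CT$ denote the constant term. By Weyl's formula, for
any weight $\gamma$,
\begin{equation}\label{eq:CT}
\bigl[F\,J(\gamma)/J(\rho)\bigr]=\pm\CT\bigl(F\,J(\rho)\,e^\gamma\bigr).
\end{equation}
The integer $N$ of the theorem can be replaced by any multiple, so we take it
large. Since $V(N\lambda_i)\subset V(N\lambda_i-\rho)\otimes V(\rho)$ for
$i=1,2$, we have
\[
\bigl[\chi_{N\lambda_1-\rho}\,\chi_{N\lambda_2-\rho}\,\chi_\rho^2\,
\chi_{N\lambda_3}\bigr]\neq0 .
\]
Set $\nu_i=\lambda_i-\rho$ for $i=1,2$, and $F=\chi_{\nu_1}\chi_{\nu_2}$. Let
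$\psi_N$ be the ring endomorphism $e^\gamma\mapsto e^{N\gamma}$. Using
\eqref{eq:CT} and $J(N\rho)/J(\rho)=\chi_{(N-1)\rho}$, we get
\[
\CT\Bigl(\psi_N\bigl(F\,J(\rho)\,e^{\lambda_3}\bigr)\cdot
\chi_{(N-1)\rho}\,\chi_\rho^2\,e^\rho\Bigr)\neq0 .
\]
Hence $\CT(F\,J(\rho)\,e^{\lambda_3+\eta})\neq0$ for some weight $\eta$ such
that $N\eta\in(N+2)\conv(W\rho)$. For $N$ large, this forces
$\eta\in\conv(W\rho)$. By Lemma~\ref{lem:steinberg} and \eqref{eq:CT}, there
are $w$, $S$ and $\kappa$ with $\varpi_S+\kappa\leq\eta^+$ and
\[
\bigl[F\,\chi_\kappa\,J(\lambda_3+w\varpi_S)/J(\rho)\bigr]\neq0 .
\]
So $\lambda_3+w\varpi_S$ is conjugate to $\nu_3+\rho$ for a dominant weight
$\nu_3$, and $V(\nu_1)\otimes V(\nu_2)\otimes V(\nu_3)\otimes V(\kappa)$ has a
nonzero invariant.

Let $\omega$ be the smallest dominant weight congruent to
$\kappa+\varpi_S-\rho$ modulo the root lattice. It is zero or minuscule on each
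simple factor. Set $\nu_4=\rho-\varpi_S+\omega$. Then $\nu_4-\kappa$ is in the
root lattice and is a nonnegative real combination of simple roots. Thus
$\kappa\leq\nu_4$, and every weight of $V(\kappa)$ is a weight of $V(\nu_4)$.

For any root $\gamma$ we have $(\nu_4|\gamma)\leq(h-1)+1$, so the Chevalley
generators $e_j$ satisfy $e_j^{h+1}=0$ on $V(\nu_4)$. The labels of $\nu_1$ are
at least $h$. Recall that the multiplicity of $V(\nu_1+\xi)$ in
$V(\nu_1)\otimes V$ is the dimension of the subspace of $V_\xi$ killed by all
the $e_j^{(\nu_1|\alpha_j)+1}$ \cite{PRV}. For $V=V(\nu_4)$ this subspace is
the whole of $V_\xi$. Hence every component of $V(\nu_1)\otimes V(\kappa)$ is a
component of $V(\nu_1)\otimes V(\nu_4)$.
\end{proof}

\subsection{A curve in the flag variety}

Let $B\supset T$ be the standard Borel subgroup of $H$, let $U^-$ be the
unipotent radical of the opposite one, and let $f_j\in\fm_{-\alpha_j}$ be the
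Chevalley generators. We use the following theorem of Frenkel.

\begin{thm}[{\cite[\S\S2 and~4]{Fre}}; see also \cite{Ryb}]\label{th:oper}
Let $z_1,\dots,z_4$ be distinct points and let $\nu_1,\dots,\nu_4$ be dominant
weights with $(\bigotimes V(\nu_i))^M\neq0$. Set $\nu_z=\nu_i$ if $z=z_i$, and
$\nu_z=0$ for the other points $z\in\PP^1$. Then, there is a morphism
$s:\PP^1\to H/B$ which, in a local coordinate $t$ at any point $z$, has the
form $s(t)=g\,n(t)B$, with $g\in H$, $n(t)\in U^-$, $n(0)=1$ and
\begin{equation}\label{eq:oper}
n^{-1}\partial_tn=\sum_jt^{(\nu_z|\alpha_j)}u_j(t)f_j,\qquad u_j(0)\neq0 .
\end{equation}
\end{thm}

In \cite{Fre}, a joint eigenvalue of the Gaudin algebra on the space of
invariants is shown to define an oper for the dual Lie algebra, here $\fm$
itself, with residues $\nu_i$ and trivial monodromy. At each point, such an oper
can be put in the form $\partial_t+\sum_jt^{(\nu_z|\alpha_j)}f_j+b(t)$ with
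$b(t)\in\fb[[t]]$. Its connection is therefore the trivial connection on the
trivial bundle, and $s$ is its Borel reduction.

Fix a point $z$, and set $\gamma=\nu_z+\rho$ and
$\tilde n(t)=t^\gamma n(t)t^{-\gamma}$.

\begin{lemma}\label{lem:generic}
The map $\tilde n$ is regular at $t=0$. If $v_\varpi$ is a highest weight vector
of an irreducible $H$-module $V(\varpi)$, then $\tilde n(0)v_\varpi$ has a
nonzero component in each extremal weight space.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:oper} by induction on the height, we see that the
coordinate of $n(t)$ along a negative root $-\alpha$ vanishes to order at least
$(\gamma|\alpha)$. So $\tilde n$ is regular. Set $n_0=\tilde n(0)$. We have
$\tilde n^{-1}t\partial_t\tilde n=\Ad(\tilde n^{-1})\gamma-\gamma+\sum u_jf_j$,
whence
\[
x:=\Ad(n_0^{-1})\gamma=\gamma-\sum_ju_j(0)f_j .
\]
By a standard argument, any Borel subalgebra containing $x$ is opposite to
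$\fb$. Indeed, write it as $\Ad(bw)\fb^-$ with $b\in B$ and $w\in W$. Then
$\Ad(b^{-1})x\in\Ad(w)\fb^-$ has a nonzero component along every $f_j$, which
forces $w=1$. Apply this to the subalgebras $\Ad(n_0^{-1}u)\fb^-$, for
$u\in W$. We get $n_0\in uB^-B$, so $n_0v_\varpi$ has a nonzero component of
weight $u\varpi$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:rigid}}

Choose a fourth point $z_4$ and apply Theorem~\ref{th:oper} to the weights of
Proposition~\ref{prop:aux}. A $B$-bundle on $\PP^1$ has a degree $d$, which is
a coweight: the line bundle associated to a character $\varpi$ has degree
$(d|\varpi)$. Let $d_0$ be the degree of $s$, seen as a reduction of the trivial
bundle. By \eqref{eq:oper}, the component of the derivative of $s$ along
$-\alpha_j$ is a section of a line bundle of degree $-(d_0|\alpha_j)-2$, and it
has $\sum_i(\nu_i|\alpha_j)$ zeros. Hence
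\[
d_0=-2\rho-(\nu_1+\nu_2+\nu_3+\nu_4).
\]

For $i=1,2,3$, write $\gamma_i=\nu_i+\rho=b_i+\eta_i$, where
$b_i\in W\lambda_i$, $\eta_1=\eta_2=0$ and $\eta_3\in W\varpi_S$. Let
$s=g_in_i(t_i)B$ be the local form of $s$ at $z_i$. Consider the bundle
$E=E(g,b)$, modified at $z_1,z_2,z_3$ only. It is of the form $E(l,\lambda)$,
and $s$ extends to a Borel reduction of $E$, of some degree $d$. In the frame of
$E$ at $z_i$, the vector $g_in_i(t)v_\varpi$ reads
\[
t^{b_i}n_i(t)v_\varpi=t^{(\gamma_i|\varpi)}\;t^{-\eta_i}\,\tilde n_i(t)v_\varpi .
\]
By Lemma~\ref{lem:generic}, its order at $t=0$ is exactly
$(\gamma_i-\eta_i^+|\varpi)$. The degree of the line subbundle that it spans
increases by this amount. This holds for all dominant characters $\varpi$, so
\[
d=d_0+\sum_{i=1}^3(\nu_i+\rho)-\varpi_S=\rho-\nu_4-\varpi_S=-\omega .
\]
Thus $\fm_E$ has a filtration whose quotients are line bundles of degrees
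$-1$, $0$ or $1$. Hence $E$ is rigid.\qed

\section{Construction of invariants}\label{sec:inv}

We return to the notation of the Introduction.

\subsection{Vertex operators}

The lattice $\tilde Q=Q\oplus\ZZ\Lambda_0$ is even and nondegenerate, and its
dual is $\mathcal P$. Let $\VV$ be its vertex algebra. For $a\in\mathcal P$,
let $\VV(a)$ be the $\VV$-module attached to the coset $a+\tilde Q$. It is the
sum of the Fock spaces generated by vectors $e^b$, $b\in a+\tilde Q$. We write
$X_{(n)}$ for the modes of $X\in\VV$. For a real root $\beta$,
\begin{equation}\label{eq:modes}
e^\beta_{(n)}e^a=0\ \text{ if }n\geq-(\beta|a),\qquad
e^\beta_{(n)}e^a\in\CC^*e^{a+\beta}\ \text{ if }n=-(\beta|a)-1 .
\end{equation}

As observed by I.~Frenkel and Borcherds \cite{IFr,Bor}, the zero modes of
$\fh$ and of the $e^{\pm\alpha_j}$ make $\VV(a)$ an integrable $\fg$-module, and
a real root space $\fg_\beta$ acts by the multiples of $e^\beta_{(0)}$. Let
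$\lambda\in\mathcal P_+$. By \eqref{eq:modes}, $e^\lambda$ is a highest weight
vector, so it generates a copy of $L(\lambda)$. This copy contains all the
$e^{w\lambda}$, because zero modes preserve the conformal weight. Likewise,
$e^{-\lambda}$ generates the restricted dual $L(\lambda)^\vee$, which contains
the $e^{-w\lambda}$.

Let $k=3$ or $4$. Let $a_1,\dots,a_k\in\mathcal P$ have their sum in $Q$, with
$a_4\in Q$ if $k=4$. Let $z_1,\dots,z_k\in\CC$ be distinct. The correlation
function of the lattice theory is a linear form $\Psi_k$ on
$\VV(a_1)\otimes\dots\otimes\VV(a_k)$. It is obtained from the intertwining
operators of \cite[Chapter~12]{DL} by inserting vectors of $\VV$ at further
points \cite[Chapter~10]{FBZ}. We use two standard properties.
\begin{enumerate}[label={\rm(V\arabic*)}]
\item If $b_i\in a_i+Q$ and $\sum b_i=0$, then
$\Psi_k(e^{b_1}\otimes\dots\otimes e^{b_k})$ is a nonzero multiple of
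$\prod_{i<j}(z_i-z_j)^{(b_i|b_j)}$.
\item Let $X\in\VV$ be a linear combination of vectors $e^\beta$, for real roots
$\beta$, and of currents of $\fh$. For any $u$, there is a rational $1$-form
$\phi(X,u)$ on $\PP^1$, with poles at the $z_i$ only, whose expansion at $z_i$
is
\[
\sum_{n\in\ZZ}\Psi_k\bigl(X^{[i]}_{(n)}u\bigr)\,t_i^{-n-1}\,dt_i .
\]
Here $[i]$ indicates the action on the $i$-th factor. If $k=3$, the value of
$\phi(X,u)$ at a fourth point $z_4$ is $\Psi_4(u\otimes X)\,dz$.
\end{enumerate}
By (V2) and the residue theorem, $\Psi_3$ is $\fg$-invariant. Tensor products of
integrable highest weight modules are completely reducible. So we obtain the
following.

\begin{lemma}\label{lem:occurs}
Let $\lambda_1,\lambda_2,\mu\in\mathcal P_+$ with
$\lambda_1+\lambda_2-\mu\in Q$. If $\Psi_3$ does not vanish on
$L(\lambda_1)\otimes L(\lambda_2)\otimes L(\mu)^\vee$, then
$L(\mu)\subset L(\lambda_1)\otimes L(\lambda_2)$.
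\end{lemma}

\subsection{Nonvanishing for rigid bundles}\label{sub:nonvan}

Fix a standard maximal parabolic subgroup $P$. The coweight $x_P$ defines a
grading $\fg=\bigoplus_m\fg_m$ by finite dimensional spaces. Let
$\fm=[\fg_0,\fg_0]$, let $M$ be the simply connected group with Lie algebra
$\fm$, and let $Q_M$ be its root lattice, that is, the degree zero part of $Q$.
If $\gamma$ is a root of $M$, then $\delta-\gamma$ is a root of positive degree.
So \emph{the roots of $M$ have height less than $h$}.

Let $H$ be the reductive group with maximal torus $T=\Hom(Q,\CC^*)$ and the same
roots as $M$. It acts on each $\fg_m$, and it is generated by $T$ and the image
of $M$. Any $a\in\mathcal P$ defines a cocharacter of $T$. Hence the bundles
$E(l,a)$ of \S\ref{sub:bundles} are defined for $l_i\in M$. The group $M$ also
acts on each $\VV(a)$.

The following lemma is the usual argument for the nonvanishing of a conformal
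block at a bundle without deformations.

\begin{lemma}\label{lem:nonvan}
If $a_1+\dots+a_k\in Q_M$ and $E(l,a)$ is rigid, then
\[
\Psi_k(l_1e^{a_1}\otimes\dots\otimes l_ke^{a_k})\neq0 .
\]
\end{lemma}

\begin{proof}
The modes of $\fm\subset\VV$ define an action of the affinization of $\fm$ on
$\VV(a_i)$. Let $\mathcal V_i$ be the submodule generated by $e^{a_i}$. It is
$M$-stable and it is also generated by $l_ie^{a_i}$. By \eqref{eq:modes}, it
contains $e^{a_i+\gamma}$ for all $\gamma\in Q_M$. So $\Psi_k$ is nonzero on
$\mathcal V=\bigotimes\mathcal V_i$, by (V1).

Let $\fa_i=\Ad(l_it_i^{-a_i})\fm[[t_i]]$. By \eqref{eq:modes}, $\fa_i$ preserves
the line $\CC\,l_ie^{a_i}$. Let $\fm_{\rm out}$ be the Lie algebra of regular
maps from $\PP^1\setminus\{z_1,\dots,z_k\}$ to $\fm$. Rigidity means that
\[
\bigoplus_i\fm((t_i))=\fm_{\rm out}+\bigoplus_i\fa_i .
\]
By the Poincar\'e--Birkhoff--Witt theorem,
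$\mathcal V=\CC u+\fm_{\rm out}\mathcal V$, where
$u=\bigotimes l_ie^{a_i}$. By (V2) and the residue theorem, $\Psi_k$ vanishes on
$\fm_{\rm out}\mathcal V$. Hence $\Psi_k(u)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Take $\dot\fg=\operatorname{Lie}M$, and take $P$ with $\fm=\dot\fg$. View the
$\lambda_i$ as weights of level zero. The vector $e^{\lambda_i}$ generates
$V(\lambda_i)$ under $M$. By Theorem~\ref{th:rigid} and Lemma~\ref{lem:nonvan},
the invariant form $\Psi_3$ is nonzero on
$V(\lambda_1)\otimes V(\lambda_2)\otimes V(\lambda_3)$.
\end{proof}

\section{The first lattice point below a facet}\label{sec:facet}

\subsection{The setting}

Fix an admissible $(P,w_1,w_2,v)$, and keep the notation of
\S\ref{sub:nonvan}. We recall two results of Ressayre.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item \emph{Reduction} \cite[Theorem~2]{Res}. If
$(\lambda_1,\lambda_2,\mu)\in\mathcal P_+^3$ makes \eqref{eq:ineq} an equality,
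then the multiplicity of $L(\mu)$ in $L(\lambda_1)\otimes L(\lambda_2)$ equals
that of $V(v^{-1}\mu)$ in $V(w_1^{-1}\lambda_1)\otimes V(w_2^{-1}\lambda_2)$,
these being modules for the Levi subgroup $L$.
\item \emph{Levi-movability.} For $m>0$, let $\fq_1,\fq_2,\fq_3\subset\fg_m$ be
the sums of the root spaces $\fg_\beta\subset\fg_m$ such that $w_1\beta>0$,
$w_2\beta>0$ and $v\beta<0$, respectively. For general
$(l_1,l_2,l_3)\in M^3$, the map
\[
\fg_m\longrightarrow
\fg_m/l_1\fq_1\oplus\fg_m/l_2\fq_2\oplus\fg_m/l_3\fq_3
\]
is an isomorphism.
\end{enumerate}
In the proof of \cite[Lemma~19]{Res} and in \cite[\S\S5 and~7]{KR}, (R2) is
stated as follows: general $L$-translates of the three Schubert varieties meet
transversally at the base point of $G/P$. The form above is obtained by taking
the part of degree $-m$ of the tangent spaces and applying the Chevalley
involution.

The goal of this section is the following.

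\begin{prop}\label{prop:facet}
Let $\lambda_1,\lambda_2,\mu$ satisfy the hypotheses of Theorem~\ref{th:main},
and let $m$ be the left side of \eqref{eq:ineq}. Assume that $0\leq m<n_P$ and
that $(\lambda_1,\lambda_2,\mu+\frac m{n_P}\delta)\in\Gamma(\fg)$. Then,
$L(\mu)\subset L(\lambda_1)\otimes L(\lambda_2)$.
\end{prop}

Set
\[
a_1=w_1^{-1}\lambda_1,\qquad a_2=w_2^{-1}\lambda_2,\qquad a_3=-v^{-1}\mu,
\qquad\sigma=a_1+a_2+a_3 .
\]
Then $\sigma$ is an element of $Q$ of degree $m$. Denote by $\bar a$ the
orthogonal projection of a weight $a$ to $\RR Q_M$. This is the restriction of
$a$ to $M$.

The triple $(\lambda_1,\lambda_2,\mu+\frac m{n_P}\delta)$ makes
\eqref{eq:ineq} an equality. Apply (R1) to a suitable multiple of it. We get
\begin{equation}\label{eq:levicone}
\bigl(V(N\bar a_1^+)\otimes V(N\bar a_2^+)\otimes V(N\bar a_3^+)\bigr)^M\neq0
\quad\text{for some }N\geq1 .
\end{equation}
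Elements of $W^P$ send the simple roots of $M$ to positive real roots. So one of
the $\bar a_i^+$ has all its labels greater than $h$, and another one is
regular. By Theorem~\ref{th:rigid}, \emph{the bundle $E=E(l,a)$ is rigid for
general $l\in M^3$.} For such an $l$, set
\[
u=l_1e^{a_1}\otimes l_2e^{a_2}\otimes l_3e^{a_3}
\ \in\ L(\lambda_1)\otimes L(\lambda_2)\otimes L(\mu)^\vee .
\]
If $m=0$, then $\sigma\in Q_M$, and the proposition follows from
Lemmas~\ref{lem:nonvan} and~\ref{lem:occurs}. \emph{From now on,
$0<m<n_P$.}

\subsection{The bundle associated to $\fg_m$}

Set $V=\fg_m$, and let $\Phi_m$ be the set of roots of degree $m$. Since
$n_P>1$, the highest root of $\dot\fg$ has degree $n_P$. It is joined to a simple
root by a chain of roots with simple differences, so $\Phi_m$ is not empty. As
$n_P$ does not divide $m$, the roots in $\Phi_m$ are real. They are all
congruent to $\sigma$ modulo $Q_M$. Two real roots have scalar product $2$ only
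if they are congruent modulo $\delta$. Hence $(\beta|\gamma)\in\{0,\pm1\}$ for
$\beta\in\Phi_m$ and $\gamma$ a root of $M$, and $(\beta|\beta')\leq1$ for
distinct $\beta,\beta'\in\Phi_m$.

\begin{lemma}\label{lem:V}
For general $l\in M^3$, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $E$ is induced from the $T$-bundle of degree $\beta$, for some
$\beta\in\Phi_m$.
\item $V_E$ is the direct sum of one copy of $\cO(2)$ and of line bundles of
degree at most $1$.
\item A nonzero constant vector $e\in V$ spans a line subbundle of $V_E$ of
degree at most $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Grothendieck's theorem, $E$ is induced from a $T$-bundle of some degree
$\xi$, congruent to $\sigma$ modulo $Q_M$. Rigidity says that $\xi$ takes values
in $\{0,\pm1\}$ on the roots of $M$. In a given class modulo $Q_M$, the
cocharacters with this property form one orbit of the Weyl group of $M$. This
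proves (i). Then $V_E\simeq\bigoplus_{\beta'\in\Phi_m}\cO((\beta'|\beta))$,
which gives (ii).

By \eqref{eq:lattice}, the degree in (iii) is $d_1+d_2+d_3$, where $d_i$ is the
largest integer such that
\[
e\in l_i\cdot\bigoplus_{(\beta'|a_i)\geq d_i}\fg_{\beta'} .
\]
Since $\PP(V)$ is projective, (iii) is an open condition on $l$. It suffices to
check it for one $l$. By \eqref{eq:levicone} and the Kempf--Ness theorem (see
\cite{Kum}), there are $l_1,l_2,l_3$ in the compact form of $M$ with
$\sum\Ad(l_i)\bar a_i=0$. Let $A_i=l_ia_il_i^{-1}$, acting on $V$. It is
Hermitian for an invariant scalar product. The element $a_i-\bar a_i$ acts on
$V$ by a scalar. The sum of these three scalars is zero, because
$\sigma-\bar\sigma\in\QQ\delta$. So $A_1+A_2+A_3=0$. As
$\langle A_ie,e\rangle\geq d_i\|e\|^2$, we get $d_1+d_2+d_3\leq0$.
\end{proof}

We fix $l$ such that $E$ is rigid and Lemma~\ref{lem:V} and (R2) hold.

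\subsection{A nonzero $1$-form}

The vectors $e^{-\beta}\in\VV$, for $\beta\in\Phi_m$, span an $M$-submodule,
which we identify with $\fg_{-m}=V^*$. So $X\mapsto\phi(X,u)$ defines a rational
$1$-form $\phi$ with values in $V$. Let $K$ be the canonical bundle of $\PP^1$.

\begin{lemma}\label{lem:phi}
The form $\phi$ is a nonzero section of $V_E\otimes K$.
\end{lemma}

\begin{proof}
By (V2) and \eqref{eq:modes}, the order of $\phi(l_ie^{-\beta},u)$ at $z_i$ is
at least $-(\beta|a_i)$. In view of \eqref{eq:lattice}, this says that
$\phi\in H^0(V_E\otimes K)$.

Let $\beta$ be as in Lemma~\ref{lem:V}(i), and let $z_4$ be a fourth point. Near
$z_4$, the reduction of $E$ to $T$ is given by some $g(t_4)\in H[[t_4]]$.
Modifying $E$ at $z_4$ by $g(t_4)t_4^\beta$ gives the trivial bundle. Since
$\beta$ takes values in $\{0,\pm1\}$ on the roots of $H$, we have
\[
g(t_4)\,t_4^\beta\,H[[t_4]]=g(0)\,t_4^\beta\,H[[t_4]]=l_4\,t_4^\beta\,H[[t_4]]
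\]
for some $l_4\in M$. So the bundle attached to $(l_1,\dots,l_4)$ and
$(a_1,a_2,a_3,-\beta)$ is trivial. Moreover $\sigma-\beta\in Q_M$. By
Lemma~\ref{lem:nonvan}, $\Psi_4(u\otimes l_4e^{-\beta})\neq0$. By (V2), $\phi$
does not vanish at $z_4$.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{prop:facet}}

For $X\in\fg_{-m}$, the residue of $\phi(X,u)$ at $z_i$ is
$\Psi_3(X^{[i]}_{(0)}u)$. The vector $X^{[i]}_{(0)}u$ lies in
$L(\lambda_1)\otimes L(\lambda_2)\otimes L(\mu)^\vee$. By
Lemma~\ref{lem:occurs}, it is enough to show that $\phi$ has a nonzero residue.

Assume, for contradiction, that all the residues vanish. Then $\phi=df$ for a
rational function $f$ with values in $V$, regular away from the $z_i$. Let
$\mathcal E_i$ be the lattice \eqref{eq:lattice} of $V_E$ at $z_i$, and let
$c_i\in V$ be the constant term of the Laurent expansion of $f$ at $z_i$.
Integrating $\phi$ term by term, we get
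\[
f-c_i\in t_i\mathcal E_i .
\]
By (R2), we can subtract a constant from $f$ so that $c_i\in l_i\fq_i$ for
$i=1,2,3$.

If $\fg_\beta\subset\fq_i$, then $(\beta|a_i)\geq0$, by the definitions of
$\fq_i$ and $a_i$. So $l_i\fq_i\subset\mathcal E_i$. If the $i$-th of the
weights $\lambda_1,\lambda_2,\mu$ is regular, the inequality is strict and
$l_i\fq_i\subset t_i\mathcal E_i$. This is the case for two of the indices.
Hence $f$ is a section of $V_E$ which vanishes at two points. It is nonzero by
Lemma~\ref{lem:phi}.

By Lemma~\ref{lem:V}(ii), $f$ takes its values in the subbundle $\cO(2)$ of
$V_E$. So does $df=\phi$, since $K\simeq\cO(-2)$. Thus $df$ is proportional to
$f$, and the ratios of the coordinates of $f$ are constant. The subbundle
$\cO(2)$ is therefore spanned by a constant vector. This contradicts
Lemma~\ref{lem:V}(iii).\qed

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:A}}

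Let $\lambda_1,\lambda_2,\mu\in\mathcal P_+$ be of positive level, with
$\lambda_1+\lambda_2-\mu\in Q$. By Theorem~\ref{th:cone}, the conditions (b) and
(c) of Theorem~\ref{th:main} are equivalent, and (a) implies them. Assume that
they hold.

For each admissible $(P,w_1,w_2,v)$, the left side $s$ of \eqref{eq:ineq} is a
nonnegative integer. Replacing $\mu$ by $\mu+t\delta$ changes it to $s-tn_P$.
The quotients $s/n_P$ belong to $\frac1{60}\ZZ_{\geq0}$, so they have a minimum
$t_0$. Fix an admissible quadruple that achieves it. Write
$t_0=k+m/n_P$, with integers $k\geq0$ and $0\leq m<n_P$, and set
$\mu'=\mu+k\delta$. For the triple $(\lambda_1,\lambda_2,\mu')$, the left side of
the chosen inequality is $m$. By Theorem~\ref{th:cone},
$(\lambda_1,\lambda_2,\mu'+\frac m{n_P}\delta)\in\Gamma(\fg)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The weight $\mu'$ has the same labels as $\mu$. By Proposition~\ref{prop:facet},
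$L(\mu')\subset L(\lambda_1)\otimes L(\lambda_2)$. At least one of $\lambda_1$
and $\lambda_2$ is regular, so the exception in Proposition~\ref{prop:vir} does
not arise. Hence $L(\mu)=L(\mu'-k\delta)$ occurs too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Here $n_P=1$, so $m=0$, and $M=\mathrm{SL}_{l+1}$. The weight
$w_1^{-1}\lambda_1+w_2^{-1}\lambda_2-v^{-1}\mu'$ is in $Q_M$. By (R1), the triple
$(w_1^{-1}\lambda_1,w_2^{-1}\lambda_2,v^{-1}\mu')$ is in the tensor cone of $L$.
By \cite{KT}, it is in the tensor semigroup of $L$. By (R1) again, $L(\mu')$
occurs. Proposition~\ref{prop:vir} then shows that $L(\mu)$ occurs, outside the
exceptional case.

In the exceptional case, a diagram automorphism and a shift by $\delta$ reduce
us to $\lambda_i=k_i\Lambda_0$. The part of depth one of
$L(k_1\Lambda_0)\otimes L(k_2\Lambda_0)$ is $\dot\fg\oplus\dot\fg$. It has no
$\dot\fg$-invariant vector, so it contains no highest weight vector of weight
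$\lambda_1+\lambda_2-\delta$.
\end{proof}

\begin{remark}
The hypothesis that one weight be deep, rather than regular, is used only in the
last paragraph of the proof of Proposition~\ref{prop:aux}. If
Theorem~\ref{th:rigid} holds for two regular weights, then so do
Theorem~\ref{th:main} and Corollary~\ref{cor:finite}, with the same proofs.
\end{remark}

\end{document}
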